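\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools,dsfont}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tom}{\mathbb{T}^\omega}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\diff}{diff}

\begin{document}

\title[On differentiation of integrals along rectangles]{On differentiation of integrals along rectangles\\ in the infinite-dimensional torus: a short proof}
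\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraccaroli, Kosz, and Roncal proved that, for each $p_0\in[1,\infty)$, some Busemann--Feller basis of axis-parallel rectangles in $\tom$ differentiates $L^p(\tom)$ exactly when $p\geq p_0$, and another does so exactly when $p>p_0$. We give a short proof based on an explicit family of rectangles, modeled on an example of Dieudonn\'e. It uses only Jensen's inequality, the Borel--Cantelli lemmas, and martingale convergence. The same family also realizes the ranges $\{\infty\}$ and $\emptyset$, which leads to a self-contained proof of their classification of the ranges of differentiation in metric measure spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Statements of the results}
The averages of a function over sets shrinking to a point are expected to converge to its value at that point. How much integrability this requires depends on the sets. For axis-parallel rectangles in $\RR^d$, any exponent $p>1$ is enough \cite{JMZ35}. Fraccaroli, Kosz, and Roncal \cite{FKR25} showed that in the infinite-dimensional torus $\tom$ the critical exponent of a family of rectangles can be prescribed at will. The purpose of this note is to give a simpler proof of their result, which we now state (see Subsection~\ref{S1.3} for the terminology).

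\begin{theorem}[\cite{FKR25}]\label{T0}
For each $p_0\in[1,\infty)$, the torus $\tom$ carries Busemann--Feller bases $\BBB_\geq$ and $\BBB_>$ of axis-parallel rectangles with
\[
\diff(\BBB_\geq)=[p_0,\infty]\qquad\text{and}\qquad\diff(\BBB_>)=(p_0,\infty].
\]
\end{theorem}

Two comments explain how the proofs differ.
\begin{enumerate}
\item In \cite{FKR25}, the bases are built by induction, each step covering the atoms of the previous one by infinitely many configurations of rectangles. Differentiation is then deduced from a weak-type maximal inequality. That inequality is obtained by gluing together the sharp estimates of \cite{KRR23}, which rest on Lata{\l}a's moment bounds for sums of independent random variables.
\item We give each step its own block of coordinates. Independence is then automatic, nothing has to be covered, and the basis is given by the single formula \eqref{basis}. Moreover, overlapping rectangles of one step all meet in the same small core. Hence the average over a rectangle splits into a martingale term and a core term, and the latter is controlled by Jensen's inequality. No maximal operator needs to be estimated.
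\end{enumerate}

As in \cite{FKR25}, the construction can be moved to the real line.

\begin{corollary}[\cite{FKR25}]\label{Cor1}
Both ranges in Theorem~\ref{T0} are also attained by Busemann--Feller bases in $[0,1]$ made of finite unions of open intervals.
\end{corollary}

We also reprove the second main result of \cite{FKR25}.

\begin{theorem}[\cite{FKR25}]\label{T1}
Consider the following subsets of $[1,\infty]$, where $p_0\in[1,\infty)$:
\begin{align*}
&{\rm(C1)}\ \ \emptyset, && {\rm(C2)}\ \ \{\infty\}, && {\rm(C3)}\ \ [p_0,\infty],\\
&{\rm(C4)}\ \ (p_0,\infty], && {\rm(C5)}\ \ [p_0,\infty), && {\rm(C6)}\ \ (p_0,\infty).
\end{align*}
Let $\BBB$ be a differentiation basis in $\XXX=(X,\rho,\mu)$. If $\XXX$ is complete, then $\diff(\BBB)$ is one of these sets. If countably many open sets of finite measure cover $X$, then $\diff(\BBB)$ is one of the sets {\rm(C1)--(C4)}, even if $\XXX$ is not complete.

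Conversely, every set on the list is the range of some basis in a complete space, and for {\rm(C1)--(C4)} this space can be taken to have finite measure.
\end{theorem}

Here the simplification lies in the examples: the cases (C1)--(C4) all come from \eqref{basis}, with four choices of parameters. The remaining ingredients are already short in \cite{FKR25}, and we follow that paper for them in Section~\ref{S2}.

\subsection{Historical background and related results}
Bases with a prescribed critical exponent go back to Hayes \cite{Ha52}; see also \cite{dG75}. His sets are not rectangles, but the idea of letting many of them share a small common part is already there. In $\tom$, Jessen showed that the basis of all rectangles fails to differentiate $L^\infty$ (see the account in \cite{FR20}). Kosz \cite{Ko21} proved the same for the smaller Rubio de Francia basis, and this is the result used in \cite{FKR25} for the case (C1).

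Our sets $C_j$ and $S_{j,i}$, placed in independent blocks of coordinates, come from Dieudonn\'e's example \cite{Di50} of a bounded martingale, indexed by a directed set, which does not converge almost everywhere. We use them in the form presented by Zorin-Kranich \cite{ZK13}. What we add is the positive result, Proposition~\ref{P2}(a), and a choice of parameters for which it matches the negative one. The test function in the negative result and the use of the second Borel--Cantelli lemma are as in \cite{FKR25}.

The proof in \cite{FKR25} also gives information which is not part of the statements above: the rectangles there belong to the Rubio de Francia basis, and their maximal operator satisfies weak-type bounds. We do not pursue these features.

\subsection{Notation and basic definitions}\label{S1.3}
We use the conventions of \cite{FKR25}. In a metric measure space $\XXX=(X,\rho,\mu)$, all Borel sets are measurable. The space is \emph{complete} if all subsets of null sets are measurable. For $0<\mu(S)<\infty$, we put $\Avg_f(S)\coloneqq\mu(S)^{-1}\int_Sf\,{\rm d}\mu$.

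Assign to each $x\in X$ a family $\BBB(x)$ of sets of finite positive measure containing $x$. We write $(S_k)\Rightarrow x$ if $S_k\in\BBB(x)$ and $\operatorname{diam}S_k\to0$. If almost every $x$ admits such a sequence, then $\BBB=\bigcup_x\BBB(x)$ is a \emph{differentiation basis}. It is \emph{uncentered} if $\BBB(x)$ consists of all members of $\BBB$ containing $x$. A \emph{Busemann--Feller basis} is an uncentered basis of open sets.

For a real function $f\in L^p(\XXX)$, let $E(f)$ be the set of points $x$ at which the condition
\begin{equation}\label{D}\tag{D}
\lim_{k\to\infty}\Avg_f(S_k)=f(x)\quad\text{whenever}\quad(S_k)\Rightarrow x
\end{equation}
fails. The basis \emph{differentiates} $L^p(\XXX)$ if $\mu(E(f))=0$ for all such $f$, and $\diff(\BBB)$ is the set of $p\in[1,\infty]$ for which this happens.

\subsection{Structure of the article}
Section~\ref{S2} concerns general spaces and is needed only for Theorem~\ref{T1}. Section~\ref{S3} contains the construction and its analysis. In Section~\ref{S4} we choose the parameters and conclude.

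\section{Monotonicity property}\label{S2}

The proposition and the example below are taken from \cite[Section~2]{FKR25}, up to small changes.

\begin{proposition}\label{P1}
Let $1\leq p_1<p_2\leq\infty$ and $p_1\in\diff(\BBB)$. Then $p_2\in\diff(\BBB)$ under either of the following assumptions:
\begin{enumerate}
\item[(a)] $\XXX$ is complete and $p_2<\infty$,
\item[(b)] $X$ is covered by open sets $G_1,G_2,\dots$ of finite measure.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in L^{p_2}(\XXX)$. In case (a), the function $f_n\coloneqq f\ind{\{|f|>1/n\}}$ lies in $L^{p_1}(\XXX)$, and $|f-f_n|\leq1/n$ everywhere. Since \eqref{D} is preserved by uniform limits, $E(f)$ is contained in the null set $\bigcup_nE(f_n)$. In case (b), we have $f\ind{G_n}\in L^{p_1}(\XXX)$. Since \eqref{D} is a local condition, $E(f)$ equals the null set $\bigcup_n\big(E(f\ind{G_n})\cap G_n\big)$.
\end{proof}

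\begin{example}\label{E1}
Let $I\coloneqq[0,1]\times\{0\}$ and $K\coloneqq[0,1]\times\{1/k:k\in\NN\}$, and give $Y\coloneqq I\cup K$ the Euclidean metric. For $F\subseteq Y$, put $\nu(F)\coloneqq\#(F\cap K)$ if $F$ is countable, and $\nu(F)\coloneqq\infty$ otherwise. This is a measure on all subsets of $Y$, so the space is complete. Let $\BBB_Y$ be the uncentered basis formed by the sets $\{(u,1/k)\}$ and $\{(u,0),(u,1/k)\}$, where $u\in[0,1]$ and $k\in\NN$. We claim that $\diff(\BBB_Y)=[1,\infty)$.

A sequence contracting to $y\in K$ is eventually equal to $\{y\}$, so $E(f)\subseteq I$ for every $f$. If $f\in L^p(Y)$ with $p<\infty$, then $\{f\neq0\}$ is $\sigma$-finite, hence countable. Thus $f$ vanishes identically on all but countably many vertical lines, and $E(f)$ is a countable subset of $I$, which is null. On the other hand, all averages of $\ind{K}$ over members of $\BBB_Y$ equal $1$, so $E(\ind{K})=I$ has infinite measure.
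\end{example}

\section{Infinite-dimensional torus}\label{S3}

We identify $\TT=\RR/\mathbb{Z}$ with $[0,1)$. The torus $\tom=\TT^\NN$ carries the metric
\[
\rho(x,y)\coloneqq\sum_{i\in\NN}2^{-i}\min\{|x_i-y_i|,1-|x_i-y_i|\}
\]
and the completed product Lebesgue measure $|\cdot|$. A \emph{rectangle} is obtained by restricting finitely many coordinates to intervals. Let $\Omega$ be the set of points with all coordinates irrational, so that $|\Omega|=1$.

Besides the Borel--Cantelli lemmas, we need the following case of L\'evy's martingale convergence theorem \cite[Theorem~14.2]{Wi91}.

\begin{theorem}\label{Levy}
Let $\PPP_1,\PPP_2,\dots$ be finite partitions of a probability space into sets of positive measure. Assume that each refines the previous one and that together they generate the $\sigma$-algebra up to null sets. If $f$ is integrable, then, for almost every $x$, the average of $f$ over the member of $\PPP_j$ containing $x$ tends to $f(x)$.
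\end{theorem}

The construction depends on two sequences of integers $a_n\geq2$ and $b_n\geq1$ such that
\begin{equation}\label{par}
\sum_{n\in\NN}\frac1{a_nb_n}<\infty.
\end{equation}
Its behavior on $L^p$ will be governed by the numbers
\[
A_n(p)\coloneqq b_na_n^{1-p}.
\]
List the pairs $(a_1,b_1),(a_2,b_2),\dots$ in order, repeating the $n$-th pair $r_n\coloneqq\lceil a_n^{b_n-1}/b_n\rceil$ times, and call the resulting sequence $(q_j,d_j)_{j\in\NN}$. Split $\NN$ into consecutive blocks $J_1,J_2,\dots$ with $\#J_j=d_j$. For $j\in\NN$ and $i\in J_j$, define
\begin{align*}
C_j&\coloneqq\{x\in\tom:0<x_k<1/q_j\text{ for all }k\in J_j\},\\
S_{j,i}&\coloneqq\{x\in\tom:0<x_k<1/q_j\text{ for all }k\in J_j\setminus\{i\}\},
\end{align*}
and $U_j\coloneqq\bigcup_{i\in J_j}S_{j,i}$. We call $C_j$ the \emph{core}. Each $S_{j,i}$ contains the core, and the sets $S_{j,i}\setminus C_j$, $i\in J_j$, are disjoint. Therefore,
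\begin{equation}\label{sizes}
|C_j|=q_j^{-d_j},\qquad|S_{j,i}|=q_j|C_j|,\qquad\tfrac12d_jq_j|C_j|\leq|U_j|\leq d_jq_j|C_j|.
\end{equation}

To make these sets small in diameter, we cut them along the earlier coordinates. Let $\QQQ_1\coloneqq\{\tom\}$. For $j\geq2$, let $\QQQ_j$ be the grid of open cubes of side $\ell_j\coloneqq(q_1\cdots q_{j-1})^{-1}$ in the coordinates $J_1\cup\dots\cup J_{j-1}$. That is, each of these coordinates is restricted to an interval $(m\ell_j,(m+1)\ell_j)$ with an integer $0\leq m<1/\ell_j$, and the other coordinates are free. The cubes of $\QQQ_j$ partition $\Omega$, have diameter at most $2^{2-j}$, and are independent of $C_j$, $S_{j,i}$, and $U_j$. Within $\Omega$, these three sets and the cubes of $\QQQ_j$ are unions of cubes of $\QQQ_{j+1}$.

Our basis is the uncentered family of open rectangles
\begin{equation}\label{basis}
\BBB\coloneqq\{Q\cap S_{j,i}:j\in\NN,\ Q\in\QQQ_j,\ i\in J_j\}.
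\end{equation}
We say that $Q\cap S_{j,i}$ has \emph{level} $j$. Each level is finite, so the levels tend to infinity along any contracting sequence.

\begin{lemma}\label{L1}
The family $\BBB$ is a Busemann--Feller basis. Almost every point lies in only finitely many cores, and the points lying in no core form a set of positive measure. Moreover,
\begin{equation}\label{sum}
\sum_{j\in\NN}q_j^p|C_j|\leq2\sum_{n\in\NN}\frac1{A_n(p)}\quad\text{for every}\quad p\in[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Since $a_n^{b_n-1}\geq2^{b_n-1}\geq b_n$, we have $1\leq r_nb_na_n^{1-b_n}\leq2$. By \eqref{sizes}, the $r_n$ copies of $(a_n,b_n)$ thus contribute at least $1/2$ to $\sum_j|U_j|$, and they contribute $r_na_n^{p-b_n}\leq2/A_n(p)$ to $\sum_jq_j^p|C_j|$. This proves \eqref{sum} and shows that $\sum_j|U_j|=\infty$.

The sets $U_j$ are independent. By the second Borel--Cantelli lemma, almost every $x\in\Omega$ lies in infinitely many of them, and hence in members of $\BBB$ of arbitrarily small diameter. Finally, \eqref{sum} with $p=0$ and \eqref{par} give $\sum_j|C_j|<\infty$. The two claims about the cores now follow from the first Borel--Cantelli lemma and from $|\tom\setminus\bigcup_jC_j|=\prod_j(1-|C_j|)>0$.
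\end{proof}

\begin{proposition}\label{P2}
Let $\BBB$ be given by \eqref{basis}, and let $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] If $a_n\to\infty$, then $\infty\in\diff(\BBB)$. If also $\sup_nA_n(p)<\infty$, then $p\in\diff(\BBB)$.
\item[(b)] If $\sum_n1/A_n(p)<\infty$, then $p\notin\diff(\BBB)$. If $\sup_na_n<\infty$, then $\diff(\BBB)=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f$ be integrable. Let $\PPP_j$ be the partition of $\Omega$ obtained by splitting each $Q\in\QQQ_j$ into the pieces
\[
Q\cap C_j,\qquad(Q\cap S_{j,i})\setminus C_j\quad(i\in J_j),\qquad Q\setminus U_j,
\]
with empty pieces omitted. Then $\PPP_{j+1}$ refines $\QQQ_{j+1}$, which refines $\PPP_j$. The diameters tend to zero, so these partitions generate the Borel subsets of $\Omega$. Let $f_j(x)$ be the average of $f$ over the member of $\PPP_j$ containing $x$. By Theorem~\ref{Levy}, we have $f_j\to f$ almost everywhere. Put
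\[
g_j\coloneqq\frac1{q_j}\sum_{Q\in\QQQ_j}\Avg_f(Q\cap C_j)\,\ind{Q\cap U_j}.
\]
The core occupies the fraction $1/q_j$ of every rectangle $R\in\BBB$ of level $j$, and the rest of $R$ is a member of $\PPP_j$. Hence
\begin{equation}\label{split}
\Avg_f(R)=\Big(1-\frac1{q_j}\Big)f_j(x)+g_j(x)\quad\text{for}\quad x\in(R\setminus C_j)\cap\Omega.
\end{equation}
We know that $q_j\to\infty$ and that almost every $x$ lies in only finitely many cores. So \eqref{split} yields \eqref{D} almost everywhere, provided that $g_j\to0$ almost everywhere. For $f\in L^\infty(\tom)$ this is clear, because $|g_j|\leq\|f\|_\infty/q_j$.

Now let $f\in L^p(\tom)$ and $A\coloneqq\sup_nA_n(p)<\infty$. For $Q\in\QQQ_j$, Jensen's inequality and \eqref{sizes} give
\begin{equation}\label{jensen}
\int_Q|g_j|^p\leq q_j^{-p}\,\frac{|Q\cap U_j|}{|Q\cap C_j|}\int_{Q\cap C_j}|f|^p\leq d_jq_j^{1-p}\int_{Q\cap C_j}|f|^p\leq A\int_{Q\cap C_j}|f|^p.
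\end{equation}
The cores overlap, so before summing in $j$ we insert the weight
\[
w_j(x)\coloneqq2^{-\#\{k<j\,:\,x\in C_k\}}.
\]
It is constant on each $Q\in\QQQ_j$, and $\sum_jw_j\ind{C_j}\leq1+\frac12+\frac14+\dots=2$. Multiplying \eqref{jensen} by $w_j$ and summing over $Q$ and $j$, we obtain
\[
\int_{\tom}\sum_{j\in\NN}w_j|g_j|^p\leq A\int_{\tom}\sum_{j\in\NN}w_j\ind{C_j}|f|^p\leq2A\|f\|_p^p<\infty.
\]
Thus $w_j|g_j|^p\to0$ almost everywhere. At a point lying in finitely many cores, $w_j$ is eventually a positive constant. Hence $g_j\to0$ almost everywhere, as required.

(b) Let $f\coloneqq\sup_jq_j\ind{C_j}$, which is finite almost everywhere. Since $f\geq q_j$ on the fraction $1/q_j$ of each rectangle of level $j$, we have $\Avg_f(R)\geq1$ for every $R\in\BBB$. By Lemma~\ref{L1}, however, $f$ vanishes on a set of positive measure, and almost every point of this set admits a contracting sequence. So $E(f)$ is not null. If $\sum_n1/A_n(p)<\infty$, then $\|f\|_p^p\leq\sum_jq_j^p|C_j|<\infty$ by \eqref{sum}. If $\sup_na_n<\infty$, then $f$ is bounded and belongs to all the Lebesgue spaces.
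\end{proof}

\section{Proofs of Theorem~\ref{T0} and Theorem~\ref{T1}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T0}]
Take $a_n=2^n$, so that \eqref{par} holds for any choice of $b_n$.

For $\BBB_\geq$, let $b_n=\lceil2^{n(p_0-1)}\rceil$. Then $A_n(p)$ is within a factor of $2$ of $2^{n(p_0-p)}$. This is bounded if $p\geq p_0$ and has summable reciprocals if $p<p_0$.

For $\BBB_>$, let $b_n=\lceil n^22^{n(p_0-1)}\rceil$. Then $A_n(p)$ is within a factor of $2$ of $n^22^{n(p_0-p)}$. This is bounded if $p>p_0$ and has summable reciprocals if $p\leq p_0$.

In both cases, Proposition~\ref{P2} gives the stated range.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
We assign to each cube $Q\in\QQQ_j$ an open interval $Q^*$ of length $|Q|$. Start with $(\tom)^*=(0,1)$, and cut each $Q^*$ into equal parts, one for each cube of $\QQQ_{j+1}$ inside $Q$. If $F$ is a union of cubes of some $\QQQ_j$ within $\Omega$, let $F^*$ be the union of the corresponding intervals. We use $j+1$ for a rectangle $R\in\BBB$ of level $j$, so that $R^*$ is a finite union of open intervals.

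Away from the countably many endpoints, the map $F\mapsto F^*$ preserves Boolean operations and measure, and hence independence. Also, the intervals $Q^*$ with $Q\in\QQQ_j$ have length at most $2^{1-j}$. The proofs of Lemma~\ref{L1} and Proposition~\ref{P2} use nothing else about the sets involved. They therefore apply verbatim to the uncentered family $\{R^*:R\in\BBB\}$, and we choose the parameters as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Under either hypothesis on $\XXX$, Proposition~\ref{P1} shows that the set $\diff(\BBB)\cap[1,\infty)$ is $\emptyset$, $[p_0,\infty)$, or $(p_0,\infty)$ for some $p_0\in[1,\infty)$. Including or omitting $\infty$ gives the six cases. Proposition~\ref{P1}(b) excludes (C5) and (C6) when $X$ is covered by countably many open sets of finite measure.

For the converse, we first work in the complete probability space $\tom$. Theorem~\ref{T0} provides (C3) and (C4). For (C1), apply Proposition~\ref{P2}(b) with $a_n=2$ and $b_n=n^2$. For (C2), take $a_n=2^n$ and $b_n=2^{n^2}$. Then $a_n\to\infty$, while $\sum_n1/A_n(p)=\sum_n2^{n(p-1)-n^2}$ is finite for every $p<\infty$, so Proposition~\ref{P2} gives the range $\{\infty\}$.

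Finally, let $X$ be the disjoint union of $\tom$ and the space $Y$ from Example~\ref{E1}, with the sum of the two measures. Keep the metric on each part, and put points of different parts at distance $1$. Both parts have diameter at most $2$, so we obtain a complete metric measure space. Let $\BBB'$ be $\BBB_\geq$ or $\BBB_>$. Each member of the uncentered basis $\BBB'\cup\BBB_Y$ lies in one of the parts, and so
\[
\diff(\BBB'\cup\BBB_Y)=\diff(\BBB')\cap\diff(\BBB_Y)=\diff(\BBB')\cap[1,\infty).
\]
This gives (C5) and (C6).
\end{proof}

\end{document}
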